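\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\Sym}{\mathfrak{S}}

\title{Short proofs for automorphisms of undirected Bruhat graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao proved that the undirected Bruhat graph of a permutation is \emph{vertex-transitive} exactly when the permutation avoids $3412$, $4231$, $34521$, and $54123$. We give a short elementary proof. It needs no smoothness criterion for Schubert varieties, and it replaces their recursive classification by one lemma about a single maximal decreasing subsequence. We also give a short proof of their characterization of \emph{special matchings} as graph automorphisms. This second proof applies to every Coxeter group, and so confirms their conjecture to that effect.
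\end{abstract}
\maketitle

\section{Introduction}

The \emph{(undirected) Bruhat graph} $\Gamma$ of a Coxeter group $W$ joins two elements whenever they differ by a reflection. We write $\Gamma(u,v)$ for the subgraph induced on a Bruhat interval $[u,v]$, and $\Gamma(w)$ for $\Gamma(e,w)$. With edges oriented by length, these graphs are a standard tool in the study of Bruhat order \cite{Dyer} and of singularities of Schubert varieties \cite{Carrell}. Forgetting the orientation creates many new symmetries, which were investigated by Gaetz and Gao \cite{GG}. The purpose of this note is to simplify the proofs of their two main theorems.

\subsection{Vertex-transitive Bruhat graphs}

By work of Lakshmibai--Sandhya \cite{LS} and Carrell--Peterson \cite{Carrell}, the graph $\Gamma(w)$ of a permutation $w$ is regular if and only if $w$ avoids $3412$ and $4231$. Vertex-transitivity requires just two more patterns.

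\begin{theorem}[Gaetz--Gao {\cite[Theorem 1.3]{GG}}]\label{thm:VT}
For $w\in\Sym_n$, the conditions below are equivalent:
\begin{enumerate}
\item[\normalfont(VT1)] $\Gamma(w)$ is vertex-transitive;
\item[\normalfont(VT2)] $w$ avoids $3412$, $4231$, $34521$, and $54123$.
\end{enumerate}
\end{theorem}

The only earlier proof we know of is the original one. There, (VT2) is shown to imply (VT1) through the auxiliary class of \emph{almost-polished} elements. A corner of the permutation matrix is removed repeatedly, each step is assigned one of five types, the possible successions of types are determined, and the resulting factors are commuted into a normal form. The converse uses the regularity criterion above and a case analysis of triangles.

We use the same automorphisms as \cite{GG}, but no normal form. The main new step is Lemma~\ref{lem:key}: under (VT2), either $\Gamma(w)$ is a Cartesian product of smaller Bruhat graphs, or every maximal decreasing subsequence of $w$ is consecutive in position or in value. In the second case, multiplication by descents is already transitive. For the converse we keep the triangles of \cite[Lemma 4.2]{GG}, replace the cases by a pigeonhole argument, and exclude $3412$ and $4231$ by looking at $4$-cycles. Only textbook facts about reduced words are assumed.

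\subsection{Special matchings}

Special matchings were introduced by Brenti \cite{Brenti} and developed by Brenti--Caselli--Marietti \cite{BCM} to compute Kazhdan--Lusztig polynomials from the poset structure of lower intervals. In type $A$ they have recently been classified on all intervals by Caselli and Marietti \cite{CM}.

\begin{theorem}\label{thm:SM}
Let $[u,v]$ be a Bruhat interval in any Coxeter group, and let $M$ be a perfect matching of its Hasse diagram. Then $M$ is special if and only if it is an automorphism of $\Gamma(u,v)$.
\end{theorem}

Gaetz and Gao proved this for symmetric and right-angled groups and conjectured it in general \cite[Theorem 1.5, Conjecture 1.6]{GG}. The ``only if'' direction was known for all Coxeter groups. Their proof of the ``if'' direction rests on the existence of upper covers of \emph{butterflies}, which they establish separately for the two families and which fails in type $F_4$. We show that the connectivity of open Bruhat intervals is enough.

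\subsection{Outline}

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:autos} describes the automorphisms we use. Theorem~\ref{thm:VT} is proved in Section~\ref{sec:VT}. Theorem~\ref{thm:SM} is proved in Section~\ref{sec:SM}, which is independent of Sections~\ref{sec:autos} and~\ref{sec:VT}.

\section{Background and definitions}\label{sec:background}

\subsection{Bruhat order}

Our conventions follow \cite{BB}. We write $\ell$ for length, $D_L(w)$ and $D_R(w)$ for the descent sets of $w$, and $W_J$ for the subgroup generated by a set $J$ of simple reflections. Adjacency in $\Gamma$ is written $x\sim y$; it is preserved by left and right multiplication and by inversion. We write $x\to y$ if $x\sim y$ and $\ell(x)<\ell(y)$. Bruhat order is generated by the relations $x\to y$.

\begin{prop}[Subword Property {\cite[Section 2.2]{BB}}]\label{prop:subword}
For any reduced word of $w$, the interval $[e,w]$ is the set of products of its subwords.
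\end{prop}

\subsection{Permutations}\label{sec:perms}

Let $[k]=\{1,\dots,k\}$, and let $t_{ab}$ be the transposition of $a$ and $b$. The permutation $xt_{ab}$ is obtained by swapping the entries of $x$ in positions $a$ and $b$, and $xt_{ab}<x$ exactly when these entries form an inversion. Two consequences are immediate.
\begin{enumerate}
\item[(B1)] Suppose $x$ and $y$ agree outside a set $P$ of positions. If the pattern of $x$ on $P$ is below that of $y$ in Bruhat order, then $x\le y$.
\item[(B2)] If $x<y$, then $x$ has the smaller entry in the first position where they differ, and the larger entry in the last such position.
\end{enumerate}

We plot $w$ as the set of points $(i,w(i))$, with values increasing upward. Inversion reflects this plot in the diagonal, and conjugation by the longest element turns it through $180^\circ$. Both operations preserve (VT2).

\section{Two sources of automorphisms}\label{sec:autos}

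The two propositions in this section are versions of \cite[Propositions 3.2 and 3.3]{GG}.

\begin{prop}\label{prop:descents}
Let $I=D_L(w)$ and $J=D_R(w)$. If $w\in W_IW_J$, then $\Gamma(w)$ is vertex-transitive.
\end{prop}

\begin{proof}
Each $s\in I$ begins a reduced word of $w$, so $s[e,w]=[e,w]$ by Proposition~\ref{prop:subword}. Thus $W_I$ acts on $\Gamma(w)$ by left multiplication, and likewise $W_J$ acts on the right. The orbit of $e$ is $W_IW_J$. Since $w$ has a reduced word consisting of letters of $I$ followed by letters of $J$, this orbit contains $[e,w]$.
\end{proof}

\begin{defin}
A permutation $w\in\Sym_n$ \emph{splits} if, for some $1<k<n$, either $w$ or $w^{-1}$ maps $[k-1]$ into $[k]$.
\end{defin}

Splitting is preserved by inversion. It is also preserved by the half-turn, because $w$ maps $[k-1]$ into $[k]$ if and only if $w^{-1}$ maps $\{k+1,\dots,n\}$ into $\{k,\dots,n\}$.

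\begin{prop}\label{prop:product}
If $w\in\Sym_n$ splits, then $\Gamma(w)$ is isomorphic to the Cartesian product of $\Gamma(x)$ and $\Gamma(y)$, for two patterns $x,y$ of $w$, each with fewer than $n$ entries.
\end{prop}

\begin{proof}
We may assume that $w$ maps $[k-1]$ into $[k]$. Let $G$ and $H$ be the symmetric groups on $[k]$ and $\{k,\dots,n\}$. Take $x\in G$ agreeing with $w$ on $[k-1]$, and put $y=x^{-1}w\in H$. Then $x$ is the pattern formed by the values $1,\dots,k$ in $w$. As $x$ is increasing on $\{k,\dots,n\}$, the last $n-k+1$ entries of $w$ have pattern $y$, and $\ell(w)=\ell(x)+\ell(y)$. By Proposition~\ref{prop:subword} and $G\cap H=\{e\}$, multiplication is a bijection $[e,x]\times[e,y]\to[e,w]$.

Vertices $x_1y_1$ and $x_2y_2$ are adjacent exactly when $gh$ is a transposition, where $g=x_1^{-1}x_2\in G$ and $h=y_2y_1^{-1}\in H$. A transposition in $GH$ maps $[k-1]$ into $[k]$, so it lies in $G$ or in $H$. Hence adjacency means that one of $g,h$ is a transposition and the other is $e$, as required.
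\end{proof}

\section{Vertex-transitive Bruhat graphs}\label{sec:VT}

\subsection{(VT1)$\Rightarrow$(VT2)}

A product of two disjoint transpositions has exactly two factorizations into two transpositions. A $3$-cycle has exactly three, whose first factors are the three transpositions on its support. Consequently, in the Bruhat graph of $\Sym_n$:
\begin{enumerate}
\item[(N1)] for distinct transpositions $t,t'$, the common neighbors of $xt$ and $xt'$ are $x$, $xtt'$, and $xt't$;
\item[(N2)] three distinct neighbors of $x$ have a common neighbor other than $x$ only if they are $xt_{ab},xt_{ac},xt_{bc}$ for some $a,b,c$.
\end{enumerate}

The first lemma uses an undirected form of Hultman's \emph{broken rhombi}. The example for $3412$ is his \cite[Section 5]{Hultman}.

\begin{lemma}\label{lem:squares}
If $\Gamma(w)$ is vertex-transitive, then $w$ avoids $3412$ and $4231$.
\end{lemma}

\begin{proof}
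Any two neighbors $wt,wt'$ of $w$ in $\Gamma(w)$ have a second common neighbor in $\Gamma(w)$. Indeed, $t$ and $t'$ are inversions of $w$. If they are disjoint, then $wtt'<wt$. Otherwise they involve three positions, on which $w$ has pattern $321$, $231$, or $312$. In the first case $wtt'<w$ by (B1). In the other two cases, one of $wtt',wt't$ has pattern $123$ there, and so lies below $w$.

By transitivity, every vertex has this property. Suppose $w$ contains $3412$ or $4231$, and name the rearrangements of these four entries by their patterns. By (B1) and (N1), we obtain the following.
\[
\begin{array}{c|c|c}
w & \text{two neighbors of $1234$ in $\Gamma(w)$} & \text{their other common neighbors in $\Gamma$}\\ \hline
3412 & 1432,\ 2134 & 4132,\ 2431\\
4231 & 4231,\ 1324 & 4321
\end{array}
\]
By (B2), nothing in the last column lies below $w$. So the property fails at the vertex $1234$, a contradiction.
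\end{proof}

\begin{lemma}\label{lem:triangles}
If an automorphism of $\Gamma(w)$ sends $w$ to $e$, then $w$ avoids $34521$ and $54123$.
\end{lemma}

\begin{proof}
For $x\in\{e,w\}$, let $G_x$ be the graph on $[n]$ with an edge $ab$ whenever $xt_{ab}\le w$. Its edges correspond to the neighbors of $x$ in $\Gamma(w)$. Note that $G_w$ is the inversion graph of $w$.

Let $a<b<c$ span a triangle in $G_x$. Arranging the entries of $x$ in these positions decreasingly gives $w$ (if $x=w$) or $t_{ac}$ (if $x=e$), so all six arrangements lie in $[e,w]$ by (B1). Together with (N2), this shows that three edges of $G_x$ form a triangle if and only if the corresponding neighbors of $x$ have a second common neighbor in $\Gamma(w)$. The automorphism therefore gives a bijection from the edges of $G_w$ to the edges of $G_e$ which preserves triangles in both directions.

An occurrence of $34521$ or $54123$ gives three triangles of $G_w$ with a common edge, whose remaining vertices are pairwise nonadjacent. Thus no triangle contains non-common edges from two of the three. Their images in $G_e$ are triangles $abc_1,abc_2,abc_3$ with the same property. But two of the $c_i$ lie on the same side of $a$; say $c_1$ is between $a$ and $c_2$. Then $t_{c_1c_2}\le t_{ac_2}\le w$, so $ac_1$ and $ac_2$ lie in a triangle of $G_e$, a contradiction.
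\end{proof}

Lemmas~\ref{lem:squares} and~\ref{lem:triangles} show that (VT1) implies (VT2).

\subsection{(VT2)$\Rightarrow$(VT1)}

Dividing the plot of a permutation into regions is a familiar way to exploit the avoidance of $3412$ and $4231$; see \cite{Gasharov,OPY} and \cite[Section 4.2]{GG}. Here we do so only once, around an arbitrary decreasing subsequence that is maximal under inclusion.

\begin{lemma}\label{lem:key}
Suppose that $w$ satisfies {\normalfont(VT2)} and does not split. Then every maximal decreasing subsequence of $w$ occupies consecutive positions or consists of consecutive values.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\draw (0,0) rectangle (9,9);
\draw[dashed] (2,0)--(2,9) (7,0)--(7,9) (0,2)--(9,2) (0,7)--(9,7);
\foreach \p in {(2,7),(3.6,5.4),(5.4,3.6),(7,2)} {\node at \p {$\bullet$};}
\node[below right] at (2,7) {$c_1$};
\node[left] at (5.4,3.6) {$c_{m-1}$};
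\node[above left] at (7,2) {$c_m$};
\node at (4.5,8) {$A$};
\node at (4.5,1) {$B$};
\node at (1,4.5) {$L$};
\node at (8,4.5) {$R$};
\node at (1,8) {$\emptyset$};
\node at (8,1) {$\emptyset$};
\end{tikzpicture}
\caption{The regions around a maximal decreasing subsequence.}
\label{fig:regions}
\end{figure}

\begin{proof}
Suppose that $c_1>\dots>c_m$ is a maximal decreasing subsequence with neither property, so $m\ge2$. The horizontal and vertical lines through $c_1$ and $c_m$ cut the plot into nine regions, as in Figure~\ref{fig:regions}. The upper left and lower right regions are empty by maximality. The center contains only the $c_i$: any other entry there would form an increasing pair with some $c_i$, again by maximality, and this pair would form a $4231$ with $c_1$ and $c_m$.

By assumption, then, both $A\cup B$ and $L\cup R$ contain entries. An entry of $A$ and an entry of $R$ would form a $3412$ with $c_1$ and $c_m$, and so would an entry of $B$ and an entry of $L$. After a half-turn if necessary, we may therefore assume that
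\[
B=R=\emptyset,\qquad\text{and that there are entries } x\in A,\ y\in L.
\]
If $x$ precedes $c_{m-1}$ and $y>c_{m-1}$, then $y,c_1,x,c_{m-1},c_m$ is a $34521$. Hence $x$ lies between $c_{m-1}$ and $c_m$ in position, or $y$ lies between them in value. Reflection in the antidiagonal, which is inversion followed by a half-turn, exchanges $A$ with $L$, $B$ with $R$, and these two alternatives. So we may assume the first.

Let $c_{m-1}$ be in position $k-1$, and let $h\ge c_1$ be the largest of the first $k-1$ entries. We claim that $c_m$ is the only later entry smaller than $h$. Let $z$ be another. The regions to the right of $c_1$ and below it contain only the $c_i$, so $c_1<z<h$. If $z$ precedes $c_m$, then $h,c_{m-1},z,c_m$ is a $4231$. This excludes in particular $z=x$, so $x>h$. If $z$ follows $c_m$, then $h,x,c_m,z$ is a $3412$. The claim follows.

The values at most $h$ are thus the first $k-1$ entries together with $c_m$, so $h=k$. Also $k<n$, since $x$ and $c_m$ both follow $c_{m-1}$. Hence $w$ splits, a contradiction.
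\end{proof}

\begin{proof}[Proof that {\normalfont(VT2)} implies {\normalfont(VT1)}]
We use induction on $n$. Patterns of $w$ inherit (VT2), and a Cartesian product of vertex-transitive graphs is vertex-transitive. So by Proposition~\ref{prop:product} we may assume that $w$ does not split.

Partition the positions into \emph{runs}, the maximal intervals on which $w$ decreases. Partition the values into \emph{blocks}, the maximal intervals on which $w^{-1}$ decreases. With $I=D_L(w)$ and $J=D_R(w)$, the group $W_J$ consists of the permutations preserving every run, and $W_I$ of those preserving every block.

Let $v\in wW_J$ be obtained by sorting each run of $w$ increasingly. If two values are inverted in $v$, then they are inverted in $w$ and lie in different runs. Extend them to a maximal decreasing subsequence of $w$. Its positions are not consecutive, so by Lemma~\ref{lem:key} its values are, and the two values lie in one block. The blocks therefore appear in $v$ one after another in increasing order, that is, $v\in W_I$. Thus $w\in W_IW_J$, and Proposition~\ref{prop:descents} applies.
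\end{proof}

Theorem~\ref{thm:VT} is now proved.

\section{Special matchings and automorphisms}\label{sec:SM}

Let $W$ be an arbitrary Coxeter group, and write $\lessdot$ for a Bruhat cover. A \emph{perfect matching} of the Hasse diagram of $[u,v]$ is an involution $M$ of $[u,v]$ such that $x\lessdot M(x)$ or $M(x)\lessdot x$ for each $x$. It is \emph{special} if $x\lessdot y$ implies $M(x)=y$ or $M(x)<M(y)$.

\subsection{Hexagons}

A \emph{hexagon} from $x$ to $y$ consists of six distinct elements with $x\sim a_i\sim b_j\sim y$ for all $i,j\in\{1,2\}$. We use the following published facts.
\begin{enumerate}
\item[(F1)] Bruhat order is graded by $\ell$. An interval of length two has exactly two middle elements. If $x<y$ and $\ell(y)-\ell(x)\ge3$, the open interval $(x,y)$ is a connected poset \cite[Sections 2.2 and 2.7]{BB}.
\item[(F2)] Any two distinct reflections lie in a unique maximal dihedral reflection subgroup. If reflections satisfy $t_1t_2=t_3t_4\ne e$, then all four lie in one such subgroup \cite[Lemma 3.1, Remark 3.2]{Dyer}.
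\item[(F3)] If $x\to y$ is not a cover, then there is a hexagon with $x\to a_i\to b_j\to y$ for all $i,j$ \cite[proof of Proposition 3.3]{Dyer}.
\end{enumerate}

Both parts of the next lemma are essentially due to Dyer \cite{Dyer}; see also \cite[Lemma 6.2]{GG}.

\begin{lemma}\label{lem:hexagon}
\begin{enumerate}
\item If there is a hexagon from $x$ to $y$, then $x\sim y$.
\item If $x\to y$ and $\ell(y)-\ell(x)=3$, then $[x,y]$ has exactly two atoms and two coatoms, and each coatom covers both atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Label each edge $pq$ by the reflection $p^{-1}q$. By (F2), the labels of a $4$-cycle lie in a maximal dihedral reflection subgroup, which is determined by any two adjacent edges of the cycle. The cycles $xa_1b_1a_2$ and $yb_1a_1b_2$ each share two adjacent edges with $a_1b_1a_2b_2$. So $x^{-1}y$ is a product of three reflections in one dihedral reflection subgroup, and hence is a reflection.

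(2) Take the hexagon given by (F3). Applying (F1) to $[a_i,y]$ and $[x,b_j]$ shows that no other element of $(x,y)$ is comparable to any $a_i$ or $b_j$. By connectivity there are no other elements.
\end{proof}

\subsection{Special matchings are automorphisms}

For completeness we include the known argument for this direction. It is that of \cite[Theorem 10.3]{BCM}, applied to general intervals in \cite[Theorem 6.3]{GG}.

\begin{proof}[Proof of Theorem~\ref{thm:SM}, ``only if'']
Let $M$ be special. We show that $x\to y$ implies $M(x)\sim M(y)$, by induction on $\ell(y)-\ell(x)$.

Suppose $x\lessdot y$. The conclusion is clear from the definition unless $M(x)\lessdot x\lessdot y\lessdot M(y)$. In that case let $y'\ne y$ be the other middle element of $[x,M(y)]$. The covers $x\lessdot y'\lessdot M(y)$ give $M(x)<M(y')<y$. So $M(y')$ has the same length as $x$ and is covered by $y'$. The pairs $\{x,M(y')\}$ and $\{y,y'\}$ then form a hexagon from $M(x)$ to $M(y)$, and Lemma~\ref{lem:hexagon}(1) applies.

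If $x\to y$ is not a cover, then by induction $M$ carries the hexagon of (F3) to a hexagon from $M(x)$ to $M(y)$, and the same lemma applies.
\end{proof}

\subsection{Automorphisms are special matchings}

As in \cite[Theorem 6.4]{GG}, we examine a highest violation of the special matching condition. The new point is that several violations may have the same lower element, and connectivity lets us select a convenient one.

\begin{proof}[Proof of Theorem~\ref{thm:SM}, ``if'']
Let the matching $M$ be an automorphism of $\Gamma(u,v)$. Call $p\in[u,v]$ \emph{low} if $p\lessdot M(p)$, and \emph{high} otherwise. Following \cite{CM}, call a cover $x\lessdot y$ \emph{forbidden} if $x$ is low, $y$ is high, and $y\ne M(x)$. For any other cover with $y\ne M(x)$, the adjacent vertices $M(x),M(y)$ satisfy $\ell(M(x))<\ell(M(y))$, so $M(x)<M(y)$. It thus suffices to show that no cover is forbidden.

Suppose otherwise, and let $x$ have maximal length among the lower elements of forbidden covers. Put $m=M(x)$. Call an atom $y$ of $[x,v]$ \emph{bad} if $x\lessdot y$ is forbidden, and \emph{good} otherwise. Both kinds occur, since $m$ is good. Choose $z\le v$ minimal among the elements lying above atoms of both kinds. Each element of $(x,z)$ lies above atoms of only one kind, so $(x,z)$ is disconnected. By (F1), $z$ covers a bad atom $y$ and a good atom $y'$. We claim that
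\begin{equation}\label{eq:star}
\text{no high element covers both $y$ and $m$.}
\end{equation}
Indeed, if $q$ did, then the low element $M(q)\lessdot q$ would be adjacent to $M(m)=x$. It would be a third middle element of $[x,q]$, besides the high elements $y$ and $m$.

Next, $m$ lies below the larger of $z$ and $M(z)$. This is clear if $y'=m$. Otherwise $y'$ is low, and applying $M$ to the edge $xy'$ gives $m\lessdot M(y')$. If $z$ is high, then $M(y')=z$ by the maximality of $x$. If $z$ is low, then applying $M$ to the edge $y'z$ gives $M(y')\lessdot M(z)$.

By \eqref{eq:star}, it follows that $z$ is low and $m<M(z)$. Applying $M$ to the edges $xy$ and $yz$ gives $M(y)\lessdot m$ and $M(y)\to M(z)$. So Lemma~\ref{lem:hexagon}(2) applies to $[M(y),M(z)]$, whose atoms must be $y$ and $m$. Besides $z$, this interval has a second coatom $q$, which covers both $y$ and $m$. By \eqref{eq:star}, $q$ is low. But then $q\lessdot M(z)$ is forbidden, contradicting the maximality of $x$.
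\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
A.~Bj\"orner and F.~Brenti.
\newblock {\em Combinatorics of Coxeter groups}, volume 231 of Graduate Texts in Mathematics.
\newblock Springer, New York, 2005.

\bibitem{Brenti}
F.~Brenti.
\newblock The intersection cohomology of Schubert varieties is a combinatorial invariant.
\newblock {\em European J. Combin.}, 25(8):1151--1167, 2004.

\bibitem{BCM}
F.~Brenti, F.~Caselli, and M.~Marietti.
\newblock Special matchings and Kazhdan--Lusztig polynomials.
\newblock {\em Adv. Math.}, 202(2):555--601, 2006.

\bibitem{Carrell}
J.~B. Carrell.
\newblock The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties.
\newblock In volume~56 of {\em Proc. Sympos. Pure Math.}, pages 53--61. Amer. Math. Soc., 1994.

\bibitem{CM}
F.~Caselli and M.~Marietti.
\newblock Special matchings, Brenti's conjecture, and the Combinatorial Invariance Conjecture.
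\newblock arXiv:2606.11776, 2026.

\bibitem{Dyer}
M.~Dyer.
\newblock On the ``Bruhat graph'' of a Coxeter system.
\newblock {\em Compositio Math.}, 78(2):185--191, 1991.

\bibitem{GG}
C.~Gaetz and Y.~Gao.
\newblock On automorphisms of undirected Bruhat graphs.
\newblock arXiv:2204.09174, 2022.

\bibitem{Gasharov}
V.~Gasharov.
\newblock Factoring the Poincar\'e polynomials for the Bruhat order on $S_n$.
\newblock {\em J. Combin. Theory Ser. A}, 83(1):159--164, 1998.

\bibitem{Hultman}
A.~Hultman.
\newblock Inversion arrangements and Bruhat intervals.
\newblock {\em J. Combin. Theory Ser. A}, 118(7):1897--1906, 2011. arXiv:1010.0515.

\bibitem{LS}
V.~Lakshmibai and B.~Sandhya.
\newblock Criterion for smoothness of Schubert varieties in $\mathrm{Sl}(n)/B$.
\newblock {\em Proc. Indian Acad. Sci. Math. Sci.}, 100(1):45--52, 1990.

\bibitem{OPY}
S.~Oh, A.~Postnikov, and H.~Yoo.
\newblock Bruhat order, smooth Schubert varieties, and hyperplane arrangements.
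\newblock {\em J. Combin. Theory Ser. A}, 115(7):1156--1166, 2008.

\end{thebibliography}
\end{document}
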